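# Cut-elimination for the second-order modal μ-calculus: reductions as models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove syntactic cut-elimination for non-wellfounded proofs of the modal μ-calculus with impredicative second-order quantifiers, both classical and linear. The theorem allows the multicut reduction steps in any order. They can fail to reach a valid cut-free proof in only one way: a subproof that is never used is copied forever from two different directions. The proof turns a reduction into a two-valued model and carries out a soundness argument in it. The same model shows that cut-elimination terminates in the finitary modal μ-calculus with explicit invariants, a problem left open by Bauer and Saurin.

## 1 Introduction

**Cut-elimination in the presence of fixed points.** Non-wellfounded proofs for Kozen's modal μ-calculus [16] go back to Niwiński and Walukiewicz [18]. They replace induction invariants by infinite branches subject to a validity condition. Removing cuts is then an infinite process. One must show that it keeps producing inferences and that its limit is valid.

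This was done for additive logic in [12], for multiplicative-additive linear logic in [4], and for full linear and classical logic in [19]. Bauer and Saurin obtained it for the modal μ-calculus [6] and for further exponentials [7]. Curzi and Leigh have since treated the multiplicative-additive case by reducibility [9]. Three problems remain.

- These theorems concern propositional logics. We know of no non-wellfounded counterpart of the second-order theorems of Tait [21] and Girard [13], which settled Takeuti's conjecture at that level.
- For classical logic they give weak normalisation only. The reductions known to converge come from a translation into linear logic.
- They do not cover the finitary modal μ-calculus, which is posed as an open problem in [6].

**Impredicativity.** The witness of a second-order quantifier may contain the formula being proved. A thread can then visit infinitely many different formulas, so that validity is no longer a parity condition. The usual definition of validity even becomes inconsistent (Example 1).

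**The order of reduction.** In classical logic both sides of a cut may be contracted, and reduction can then loop even on finite proofs [10]. The usual remedy is to fix in advance which side copies the other. We isolate instead the behaviour that is responsible for every failure.

**Contributions.** We call a reduction *tame* if it avoids this behaviour, and prove two theorems.

1. Tame reductions of non-wellfounded second-order proofs converge to valid cut-free proofs, provided that no multicut is neglected forever (Theorem 1). No fairness is needed among the redexes of a multicut. The quantifier-free linear case is the main technical theorem of [6].
2. Tame reductions of finitary proofs terminate (Theorem 2).

Both rest on one construction. The cuts met during a reduction form a countable set, and we interpret formulas by its subsets. Quantifiers range over all subsets, and fixed points are those of Knaster and Tarski. Cut-elimination then follows from soundness.

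Section 2 presents the calculus. Section 3 defines the reduction steps and tameness. Section 4 builds the model and proves Theorem 1, and Section 5 treats finitary proofs. We work in ZFC.

## 2 Non-wellfounded second-order proofs

### 2.1 Formulas

We use a one-sided presentation, as in [7]. Atoms are free variables.

**Definition 1 (Formulas).**
$$
\begin{aligned}
A,B ::={}& X\mid X^\perp\mid A\otimes B\mid A⅋B\mid 1\mid\bot\mid A\,\&\,B\mid A\oplus B\mid\top\mid 0\\
&\mid\ !A\mid\ ?A\mid\Box A\mid\Diamond A\mid\forall X.A\mid\exists X.A\mid\nu X.A\mid\mu X.A .
\end{aligned}
$$
In $\nu X.A$ and $\mu X.A$ the body is *positive* in $X$, meaning that $X^\perp$ is not free in it.

The connectives are listed in dual pairs. The first of each pair is *conjunctive* and the second *disjunctive*. The units are the nullary versions of $\otimes,⅋,\&,\oplus$. Negation is given by the De Morgan laws, with $(\nu X.A)^\perp=\mu X.A^\perp[X^\perp/X]$. The substitution $A[B/X]$ replaces $X$ by $B$ and $X^\perp$ by $B^\perp$.

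### 2.2 Sequent calculus

A sequent is a finite family of formula occurrences. The rules are as follows, where $n\in\{0,2\}$ and $Y$ is not free in the conclusion of $(\forall)$.

$$
\frac{}{\vdash A,A^\perp}\,\mathsf{ax}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Delta,A^\perp}{\vdash\Gamma,\Delta}\,\mathsf{cut}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,A}\,\mathsf w\qquad
\frac{\vdash\Gamma,A,A}{\vdash\Gamma,A}\,\mathsf c
$$
$$
\frac{(\vdash\Gamma_i,A_i)_{1\le i\le n}}{\vdash\Gamma_1,\dots,\Gamma_n,\bigotimes_iA_i}\qquad
\frac{\vdash\Gamma,A_1,\dots,A_n}{\vdash\Gamma,⅋_iA_i}\qquad
\frac{(\vdash\Gamma,A_i)_{1\le i\le n}}{\vdash\Gamma,\&_iA_i}\qquad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}
$$
$$
\frac{\vdash\Gamma,A}{\vdash\Gamma,!A}\qquad
\frac{\vdash\Gamma,A}{\vdash\Gamma,?A}\qquad
\frac{\vdash\Gamma,A}{\vdash\Diamond\Gamma,\Box A}\qquad
\frac{\vdash\Gamma,A[Y/X]}{\vdash\Gamma,\forall X.A}\qquad
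\frac{\vdash\Gamma,A[B/X]}{\vdash\Gamma,\exists X.A}
$$
$$
\frac{\vdash\Gamma,A[\nu X.A/X]}{\vdash\Gamma,\nu X.A}\qquad
\frac{\vdash\Gamma,A[\mu X.A/X]}{\vdash\Gamma,\mu X.A}
$$

The rules $\mathsf w$ and $\mathsf c$ are *structural*. Those after them are *logical* and are named by their connective. Principal formulas and ancestors are as usual. For a quantifier or a fixed point, "immediate subformula" means the instance or unfolding shown in the premise.

We call the system $\mathsf G^\infty$. It contains the two systems of interest.

- The *classical fragment* omits $!$ and $?$. Without quantifiers it is the modal μ-calculus $\mu\mathsf{LK}^\infty_\Box$, with both presentations of conjunction and disjunction.
- The *linear fragment* allows structural rules only on $?$- and $\Diamond$-formulas, and allows only such formulas in the context of $(!)$. Without quantifiers it is the system $\mu\mathsf{LL}^\infty_\Box$ of [6].

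A *pre-proof* is a possibly infinite tree of rules. Substitutions act on pre-proofs, with eigenvariables renamed from a reserve of fresh variables. A *thread* of an infinite branch chooses an occurrence in each sequent from some point on, each an ancestor of the one before.

**Definition 2 (Validity).** Suppose that a thread reaches the principal formula $\nu X.A$ of a rule $(\nu)$. Mark the copies of $\nu X.A$ that this rule substitutes for $X$. Marks travel upward with formulas, and are duplicated by contraction and by the unfolding of other fixed points. The witness of a rule $(\exists)$ is always unmarked. If the thread becomes a marked copy and this copy is unfolded, the thread has completed a *round*, and the next round starts there.

A thread is *valid* if it completes infinitely many consecutive rounds. A *proof* is a pre-proof in which every infinite branch has a valid thread.

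**Remark 1.** Without quantifiers this is the usual condition. A thread that is decomposed infinitely often is then a walk in a syntax tree, with jumps from variables to their binders. Its least recurring formula is the outermost binder that it visits infinitely often. It is valid exactly when that binder is a $\nu$.

**Example 1 (After Coquand [8]).** With quantifiers, the least recurring formula is not a sound criterion. Let $N=\nu X.\exists Y.\,Y\otimes(Y^\perp\otimes X)$. To derive $\vdash N$, contract it, unfold one copy and take $N$ as the witness. Two rules $(\otimes)$ leave the premises $\vdash N$, $\ \vdash N^\perp,N$ and $\vdash N$. Close the first and the last by back-edges.

Every infinite branch has a thread whose least recurring formula is $N$. Yet $N^\perp$ has a finite proof. Definition 2 rejects the branch that always takes the first back-edge.

## 3 Reducing cuts in any order

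### 3.1 The reduction steps

As in [4, 6, 19], we gather the lowest cuts into a multicut.

**Definition 3 (Multicut).** A *multicut* is a finite tree whose vertices, called *members*, are pre-proofs. Each edge, called a *link*, joins occurrences of dual formulas in the conclusions of two members. An occurrence belongs to at most one link.

Linked occurrences are *ends*. The other occurrences are *outer*, and they form the conclusion of the multicut. The *part behind* an end is the component of the opposite end once the link is removed.

By the *subproofs* of a member we mean its immediate subproofs. When a member is replaced by subproofs, they inherit the links of their side formulas.

**Definition 4 (Steps).** Each step has an *acting member* $p$ and may *emit* rules below the multicut.

1. *Cut.* The member $p$ ends with a cut. Replace it by its two subproofs, joined by a new link.
2. *Axiom.* The member $p$ is an axiom. If both of its occurrences are ends, delete $p$ and link the two opposite ends. If only one is, delete $p$; the opposite end becomes outer and replaces the outer occurrence of $p$ in the conclusion. If neither is, emit the axiom.
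3. *Structural.* The member $p$ ends with a weakening or contraction of an end $o$. Replace $p$ by its subproof, and the part behind $o$ by zero or two copies, linked to the copies of $o$. Emit a weakening or contraction for each outer occurrence of that part.
4. *Key.* A link joins the principal formulas of $p$ and of a member $q$, and both end with logical rules other than $(\Box)$. Replace $p$ and $q$ by their subproofs, and link the matching immediate subformulas. For $\&/\oplus$, keep only the subproof of $(\&)$ that $(\oplus)$ selects. For $\forall/\exists$, substitute the witness for the eigenvariable.
5. *Commutation.* The member $p$ ends with a structural or logical rule other than $(\Box)$, and its principal formula is outer. Emit this rule, with a fresh eigenvariable in the case of $(\forall)$. Above each premise place a multicut. It is obtained by replacing $p$ with the corresponding subproof, and discarding the parts behind the ends that this subproof does not inherit.
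6. *Modal.* All members end with $(\Box)$, and $p$ is any of them. Each link has one $\Box$-end, so exactly one $\Box$-formula is outer. Emit $(\Box)$, replace each member by its subproof, and move the links to the immediate subformulas.

A step *consumes* $p$. A key step also consumes $q$, and a modal step consumes every member. Any other member has zero, one or two copies in a resulting multicut, called its *residuals*.

**Definition 5 (Reduction sequences and runs).** A *reduction sequence* from $\pi$ starts with the multicut whose only member is $\pi$. At each stage it has a finite tree of emitted rules, with multicuts on the open leaves, and it rewrites one of these multicuts. It is *complete* if every multicut that appears is eventually rewritten. Its *limit* is the tree of all emitted rules.

A *run* is an infinite sequence $M_0,M_1,\dots$ in which $M_0$ is the initial multicut and $M_{t+1}$ is one of the multicuts produced by the step on $M_t$. We call that step *step $t$*. A run determines a path in the limit.

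### 3.2 Tame reductions

Some restriction is needed, as a familiar loop shows (compare [10]).

**Example 2.** Let $p'$ prove $\vdash X,X,\top$ by the rule for $\top$, and let $p$ contract the two $X$. Define $q$ in the same way with $X^\perp$, and cut $p$ against $q$.

The structural step on $p$ links $p'$ to two copies of $q$. A structural step on one copy of $q$ consumes it and doubles the other, so such steps can go on forever. Only contractions are emitted, and the limit is invalid. Along the way, $p'$ is never consumed and is doubled alternately from each of its two occurrences of $X$.

A *trail* of a run is an infinite sequence of members $r_t\in M_t$, for $t\ge t_0$, each a residual of the one before. When step $t$ doubles $r_t$, the acting member lies behind exactly one end of $r_t$. We say that $r_t$ is *copied through* that occurrence.

**Definition 6 (Tameness).** A run is *tame* if no trail is copied infinitely often through each of two different occurrences. A reduction sequence is tame if all its runs are.

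Tame reductions always exist. The appendix proves the next two propositions.

**Proposition 1.** *Every pre-proof has a complete tame reduction sequence.*

The strategy used there chooses freely, at every cut, which side to evaluate first.

In the linear fragment, a *box* is a member ending with $(!)$ or $(\Box)$. The *linear steps* are those of Definition 4 with the two restrictions of [6]. A structural step requires the part behind $o$ to consist of boxes. A commutation of $(!)$ requires all members to be boxes.

**Proposition 2.** *Linear steps preserve the linear fragment, and every multicut of that fragment admits one. Every run of linear steps is tame.*

## 4 Cut-elimination for non-wellfounded proofs

**Theorem 1.** *Let $\pi$ be a proof of $\mathsf G^\infty$. Every tame run from $\pi$ emits an infinite branch with a valid thread. Hence the limit of every complete tame reduction sequence from $\pi$ is a cut-free proof of the same sequent.*

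**Corollary 1.** *The second-order modal μ-calculus and its linear version enjoy syntactic cut-elimination. They are conservative over $\mu\mathsf{LK}^\infty_\Box$ and $\mu\mathsf{LL}^\infty_\Box$ respectively.*

*Proof.* Combine Theorem 1 with Propositions 1 and 2. A cut-free proof of a quantifier-free sequent contains no quantifier. ∎

By Proposition 2, the fair sequences of [6] are complete and tame. So Theorem 1 also gives, in one-sided form, the convergence theorem of that paper.

For the proof, fix a tame run $M_0,M_1,\dots$.

### 4.1 The game of a run

Let $E$ be the countable set of all ends of all the $M_t$, with ends at different times regarded as distinct. Write $\bar e$ for the end opposite to $e$.

**Definition 7 (Successors).** The *successors* of an end of $M_t$ are ends of $M_{t+1}$, given as follows.

- The ends of the link of a key step, and all ends at a modal step, are *decomposed*. Their successors are their immediate subformulas that are linked in $M_{t+1}$. We write $D$ for the set of all decomposed ends.
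- Suppose that the step doubles, deletes or discards the part behind an end $o$ of the acting member. Consider the link of $o$ and the links inside that part. On each of them, the end on the side of the acting member is *near* and the other is *far*. Their successors are their two or zero copies.
- Suppose that the step deletes an axiom with only one end. That end is *far* and its opposite is *near*. Neither has a successor.
- Every other end has one successor: the same occurrence, or its ancestor in a subproof. For an end in a deleted axiom with two ends, it is the end of the new link that carries the same formula.

The successors of $\bar e$ are the opposites of the successors of $e$. An end that is not decomposed carries the same formula as its successors.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. In each pair $\{A,A^\perp\}$, declare one formula *preferred*.

**Definition 8 (The game).** For $U\subseteq D$, the game $\mathcal G(U)$ is played on $E$ by Verifier and Falsifier. At $e\in D$ the play stops, and Verifier wins iff $e\in U$. Elsewhere the play moves to a successor. Verifier chooses it at near ends and Falsifier at far ends, and a player with no move loses.

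Verifier wins an infinite play $(e_t)$ in exactly these cases:

- (a) it has infinitely many far ends and finitely many near ends;
- (b) it has infinitely many of both, and its formula is preferred;
- (c) it has finitely many of both, and $\{t:\text{the acting member of step }t\text{ lies behind }e_t\}\in\mathcal U$.

Let $U^\uparrow$ be the set of ends from which Verifier has a winning strategy. Put $U^*=\{e\in D:\bar e\notin U\}$.

**Lemma 1.**

1. *The map $U\mapsto U^\uparrow$ is monotone, and $U^\uparrow\cap D=U$.*
2. *From every end outside $U^\uparrow$, Falsifier has a winning strategy.*
3. *$e\in(U^*)^\uparrow$ iff $\bar e\notin U^\uparrow$.*
4. *A near end is in $U^\uparrow$ iff one of its successors is. Any other end outside $D$ is in $U^\uparrow$ iff all its successors are.*

*Proof.* Item 1 is immediate. Item 4 holds because the winner of an infinite play does not depend on a finite prefix.

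Only countably many plays have finitely many near and far ends, so the winning condition is Borel. Borel games on a countable set are determined [17], which gives item 2.

The map $e\mapsto\bar e$ exchanges near ends with far ends, and preferred formulas with the others. It also complements the set of times in (c), since the acting member lies on exactly one side of a link. It therefore turns $\mathcal G(U)$ into $\mathcal G(U^*)$ with the players exchanged. Together with item 2, this gives item 3. ∎

### 4.2 The interpretation of formulas

For $e\in D$, write $e_i$ for the successor that comes from the $i$-th immediate subformula, when there is one. Let $c$ be a conjunctive connective and $d$ a disjunctive one, counting binders as unary. For $V_1,\dots,V_n\subseteq D$, put
$$
\begin{aligned}
c(\vec V)&=\{e\in D:\text{ if }e\text{ has main connective }c,\text{ then }e_i\in V_i^\uparrow\text{ for every successor }e_i\},\\
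d(\vec V)&=\{e\in D: e\text{ has main connective }d,\text{ and }e_i\in V_i^\uparrow\text{ for some successor }e_i\}.
\end{aligned}
$$
These operations are monotone. If $d$ is the dual of $c$, Lemma 1(3) gives $c(\vec V)^*=d(\vec V^*)$.

**Definition 9 (Interpretation).** An *environment* $\rho$ maps variables to subsets of $D$. Define $|A|_\rho\subseteq D$ as follows.

- $|X|_\rho=\rho(X)$ and $|X^\perp|_\rho=\rho(X)^*$.
- $|c(\vec A)|_\rho=c(|\vec A|_\rho)$ for every connective $c$ other than a binder.
- $|\forall X.A|_\rho=\bigcap_{U\subseteq D}\forall(|A|_{\rho[X:=U]})$ and $|\exists X.A|_\rho=\bigcup_{U\subseteq D}\exists(|A|_{\rho[X:=U]})$.
- $|\nu X.A|_\rho$ is the greatest fixed point of $U\mapsto\nu(|A|_{\rho[X:=U]})$.
- $|\mu X.A|_\rho$ is the least fixed point of $U\mapsto\mu(|A|_{\rho[X:=U]})$.

A *ranked formula* may also contain binders $\nu^\alpha$ with $\alpha\le\omega_1$, interpreted by
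$$
|\nu^\alpha X.A|_\rho=\bigcap_{\beta<\alpha}\nu\big(|A|_{\rho[X:=|\nu^\beta X.A|_\rho]}\big).
$$
Since $D$ is countable, these approximants reach the greatest fixed point by stage $\omega_1$. We identify $\nu$ with $\nu^{\omega_1}$.

**Lemma 2.**

1. *If $A$ is positive in $X$, then $|A|_\rho$ is monotone in $\rho(X)$. In particular the fixed points above exist.*
2. *$|A^\perp|_\rho=(|A|_\rho)^*$ for unranked $A$.*
3. *$|A[B/X]|_\rho=|A|_{\rho[X:=|B|_\rho]}$, provided that $B$ is unranked or $A$ is positive in $X$.*
4. *If $A'$ is obtained by adding ranks to $A$, then $|A|_\rho\subseteq|A'|_\rho$.*

*Proof.* Each item is an induction on $A$. For item 2, the map $U\mapsto U^*$ is an order-reversing involution. It exchanges unions with intersections, and least with greatest fixed points. For item 4, every approximant contains the greatest fixed point. ∎

### 4.3 False members

Suppose that each occurrence $o$ of a member is assigned a set $U_o\subseteq D$. The occurrence is *false* if it is outer, or if it is an end outside $U_o^\uparrow$. Otherwise it is *true*. The member is false if all its occurrences are.

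The next lemma is the only place where tameness is used.

**Lemma 3 (False members are consumed).** *If a member $r$ is false, then $r$ or one of its iterated residuals is consumed while false for the same sets.*

*Proof.* For each end $o$ of $r$, fix a winning strategy $\tau_o$ for Falsifier in $\mathcal G(U_o)$ from $o$. We follow residuals $r_t$ of $r$, so that each end of $r_t$ is reached by a play according to its strategy. Every $r_t$ is then false.

Suppose that step $t$ does not consume $r_t$. Then no end of $r_t$ is decomposed. There are two cases.

- The member $r_t$ lies in a part that is doubled, deleted or discarded. Its end $o$ facing the acting member is far, and its other ends are near. As $\tau_o$ is winning, it selects a successor of $o$, so the part is doubled. Let $r_{t+1}$ be the copy containing that successor. At the other ends, this choice is a legal move of Verifier.
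- Otherwise $r_t$ has one residual. Each of its ends passes to its unique successor or becomes outer.

If no $r_t$ is consumed, we have a trail. Outer occurrences stay outer, so from some time on the trail has a fixed finite set of ends. Each of them gives an infinite play that Falsifier wins. From that time on, these ends are near or far exactly when $r_t$ is doubled.

Suppose that the trail is doubled infinitely often. By tameness, it is eventually always copied through the same occurrence. Verifier wins the play of that occurrence by (a), a contradiction.

Suppose that it is doubled finitely often. At every late time, the acting member is different from $r_t$, so it lies behind one of the finitely many ends of $r_t$. For one of these ends, the set of such times belongs to $\mathcal U$. Verifier wins that play by (c), again a contradiction. ∎

**Lemma 4 (Local soundness).** *Let $r$ be false and consumed at step $t$. In what follows, side formulas keep their sets.*

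1. *The member $r$ is not an axiom whose two sets contain some $U$ and $U^*$ respectively.*
2. *If $r$ ends with a cut, give the cut formulas any sets $U$ and $U^*$. Then one of the two subproofs is a false member of $M_{t+1}$.*
3. *If $r$ ends with a structural rule, give the copies of the principal formula its set. Then the subproof is a false member of $M_{t+1}$.*
4. *Suppose that $r$ ends with a logical rule. Suppose that its principal formula has connective $c$, and is either outer or an end outside $c(\vec V)$. For $(\Box)$, assume this of every formula of $r$. Give the immediate subformulas the sets $\vec V$. Then some subproof of $r$ is a false member of $M_{t+1}$.*

*Proof.* A side end inherited by a subproof in $M_{t+1}$ has a unique successor. It stays false by Lemma 1(4).

1. By monotonicity we may assume that the sets are $U$ and $U^*$. If the axiom has two ends, their successors are opposite to each other, and Lemma 1(3) shows that they are not both false. If it has one end, that end is far and has no successor, so it is true. If it has none, there is no $M_{t+1}$.

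2. One end of the new link is false, by Lemma 1(3).

3. An outer principal formula has outer copies. A linked one is near, so all its successors are false.

4. If the principal formula is outer, so are its subformulas, and we take the subproof chosen by the run. Otherwise it is decomposed. If $c$ is conjunctive, some successor is false, and we take the subproof containing it. If $c$ is disjunctive, all successors are false, and we take the only subproof. For $(\Box)$, each end has one successor, and that successor is false. ∎

### 4.4 Proof of the theorem

*Proof of Theorem 1.* We first construct an infinite branch $x_0,x_1,\dots$ of $\pi$. With each $x_n$ come an environment $\rho_n$, ranks for the formulas at $x_n$, and a member $r_n$ of the run. We maintain the following invariant.

> The member $r_n$ is a substitution instance of the subtree of $\pi$ at $x_n$. It is false when each occurrence receives $|A|_{\rho_n}$, where $A$ is the corresponding ranked formula at $x_n$, before substitution.

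Start with the root, the only member of $M_0$, and any environment. This member is false because all its occurrences are outer.

Given $r_n$, use Lemma 3 to replace it by a false residual that is consumed. By Lemmas 2 and 4(1), it is not an axiom. If it ends with a logical rule and the principal formula is an end, that end belongs to $D$. Being false, it lies outside its assigned set. Lemma 4 now gives $x_{n+1}$ and $r_{n+1}$, with the following choices. The environment changes only at $(\forall)$.

- At a cut on $C$, use the sets of the unranked formulas $C$ and $C^\perp$.
- At a structural rule, or a logical rule other than for a binder, keep all ranks.
- At $(\mu)$, use $|\mu X.A|=\mu(|A[\mu X.A/X]|)$.
- At $(\exists)$ with witness $B$, leave $B$ unranked and use $|\exists X.A|\supseteq\exists(|A[B/X]|)$.
- At $(\forall)$ with eigenvariable $Y$, a principal end lies outside $\forall(|A|_{\rho_n[X:=U]})$ for some $U$. Put $\rho_{n+1}=\rho_n[Y:=U]$, which leaves the sets of the side formulas unchanged. If the principal formula is outer, take any $U$.
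- At $(\nu)$ on $\nu^\alpha X.A$, a principal end lies outside $\nu(|A[\nu^\beta X.A/X]|)$ for some $\beta<\alpha$. Continue with $A[\nu^\beta X.A/X]$. If the principal formula is outer, keep the rank $\alpha$.

As $\pi$ is a proof, this branch has a valid thread $\theta$. We follow it through the members $r_n$ and their chosen residuals.

Suppose that $\theta$ is always an end. At the start of a round, it is a formula of some rank $\alpha$, and the marked copies receive a rank $\beta<\alpha$. Marked copies keep their rank, so the next round starts at rank $\beta$. Infinitely many consecutive rounds give an infinite descending sequence of ordinals, which is impossible.

So $\theta$ is outer at some time, and hence at all later times. From then on it picks an occurrence in the conclusion of each $M_t$. These occurrences lie on a thread of the emitted path, which passes through an emitted contraction whenever the member is doubled. Each logical rule that acts on $\theta$ is emitted, up to substitution, by a commutation or a modal step. Each round of $\theta$ is therefore a round of this thread. The emitted path is infinite and has a valid thread.

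Finally, consider a complete tame reduction sequence. If no rule were ever emitted at some open leaf, the steps performed there would give a run that emits only finitely many rules. We have excluded this, so the limit is a cut-free pre-proof. Each of its infinite branches is the path of a run, and therefore has a valid thread. ∎

## 5 Cut-elimination for finitary proofs

The calculus $\mathsf G^{\mathsf{ind}}$ has finite proofs. It replaces $(\nu)$ by the rule used in [2]:
$$
\frac{\overset{\textstyle\pi_1}{\vdash\Gamma,S}\qquad\overset{\textstyle\delta}{\vdash S^\perp,A[S/X]}}{\vdash\Gamma,\nu X.A}\ \mathsf{ind}
$$
We write this proof $\mathsf{ind}(\pi_1,\delta)$. Kozen's induction rule is the case in which $\pi_1$ is an axiom. The classical and linear fragments are defined as before. The key step needs the usual functoriality construction [2].

**Definition 10.** Let $B$ be positive in $X$, and let $\zeta$ prove $\vdash S^\perp,T$. The proof $\mathsf{map}^X_B(\zeta)$ of $\vdash B[S/X]^\perp,B[T/X]$ is defined by recursion on the number of subformula occurrences of $B$ that contain $X$.

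- If $X$ is not free in $B$, it is an axiom. If $B=X$, it is $\zeta$.
- Suppose that the main connective of $B$ is not a fixed point. Apply the rules for this connective and its dual, as in the expansion of an axiom, to the maps of the immediate subformulas.
- If $B=\nu Y.C$, it is $\mathsf{ind}(\mathsf{ax},\delta')$ with invariant $S_0=B[S/X]$. Here $\delta'$ applies $(\mu)$ to the first formula of $\mathsf{map}^X_{C[S_0/Y]}(\zeta)$.
- If $B=\mu Y.C$, apply the previous case to $B^\perp[X^\perp/X]$, reading $\zeta$ as a proof of $\vdash T,S^\perp$.

This construction commutes with substitutions that do not involve $X$. It also preserves the linear fragment.

The key step between $\mathsf{ind}(\pi_1,\delta)$ and a rule $(\mu)$ with subproof $\pi_2$ replaces these two members by the chain
$$
\pi_1\ \text{---}\ \delta\ \text{---}\ \mathsf{map}^X_A(\mathsf{ind}(\mathsf{ax},\delta))\ \text{---}\ \pi_2 .
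$$
The three links are on $S$, $A[S/X]$ and $A[\nu X.A/X]$. The last is the successor of the decomposed link. All other steps are as in Definition 4. In particular, commuting $\mathsf{ind}$ leaves $\delta$ alone in a multicut above the second premise. Propositions 1 and 2 hold with the same proofs.

**Theorem 2.** *Every tame reduction sequence from a proof of $\mathsf G^{\mathsf{ind}}$ is finite. Hence cut-elimination terminates, in a cut-free proof, for the finitary modal μ-calculus and for its linear version, with or without second-order quantifiers.*

For the proof, suppose that a tame run exists, and build its model. Lemmas 1–4 apply unchanged, except that Lemma 4(4) does not cover $\mathsf{ind}$.

For a finite proof $\xi$, write $\xi\models U_1,\dots,U_k$ if no member of the run that is a substitution instance of $\xi$ is false for these sets. By Lemmas 3 and 4, every axiom satisfies $\mathsf{ax}\models U^*,U$. By the same lemmas, every rule other than $\mathsf{ind}$ preserves $\models$, when the sets are combined as in Definition 9.

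Call $B$ *functorial* if the following implication holds:
$$
\zeta\models U^*,V\quad\Longrightarrow\quad\mathsf{map}^X_{B\sigma}(\zeta)\models(|B|_{\rho[X:=U]})^*,\ |B|_{\rho[X:=V]} .
$$
It is required for every $X$ in which $B$ is positive, every substitution $\sigma$ not involving $X$, and all $\zeta,\rho,U,V$.

**Lemma 5.** *Let $A$ be functorial and positive in $X$, and let $\sigma$ not involve $X$. Let $\delta$ prove $\vdash S^\perp,A\sigma[S/X]$, with $\delta\models U^*,|A|_{\rho[X:=U]}$. If $\pi_1$ proves $\vdash\Gamma,S$ and $\pi_1\models\vec W,U$, then*
$$\mathsf{ind}(\pi_1,\delta)\models\vec W,\ |\nu X.A|_\rho .$$

*Proof.* Put $\Phi(V)=|A|_{\rho[X:=V]}$ and $N_\alpha=|\nu^\alpha X.A|_\rho$. We prove $\mathsf{ind}(\pi_1,\delta)\models\vec W,N_\alpha$ by induction on $\alpha\le\omega_1$, for all $\pi_1$ and $\vec W$ at once.

Suppose that an instance is false. By Lemma 3, we may assume that it is consumed. If its principal formula is outer, the next multicut contains an instance of $\pi_1$ with $S$ outer, or consists of an instance of $\delta$ alone. Either instance is false, contrary to the hypotheses.

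So the step is a key step. For some $\beta<\alpha$, the successor of the principal end is false for $\Phi(N_\beta)$. The induction hypothesis gives $\mathsf{ind}(\mathsf{ax},\delta)\models U^*,N_\beta$. By functoriality, the new $\mathsf{map}$ member is not false for $\Phi(U)^*,\Phi(N_\beta)$. Its first end is therefore true.

We now apply Lemma 1(3) along the chain. The second end of the instance of $\delta$ is false for $\Phi(U)$, so its first end is true for $U^*$. The end $S$ of the instance of $\pi_1$ is then false for $U$. This instance is false, a contradiction. ∎

**Lemma 6.** *Every formula is functorial.*

*Proof.* We use induction on the size of $B$. If $X$ is not free in $B$, the map is an axiom and the two sets are dual. The case $B=X$ is the hypothesis. If the main connective is not a fixed point, use the induction hypothesis and the preservation of $\models$ by the rules.

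Let $B=\nu Y.C$. Put $S_0=B\sigma[S/X]$ and $U_0=|B|_{\rho[X:=U]}$. Apply the functoriality of $C$ in $X$, with the substitution $\sigma[Y:=S_0]$ and the environment $\rho[Y:=U_0]$. Since
$$U_0^*=\mu\big((|C|_{\rho[X:=U,\,Y:=U_0]})^*\big),$$
the rule $(\mu)$ gives
$$\delta'\models U_0^*,\ |C|_{\rho[X:=V,\,Y:=U_0]} .$$
Now apply Lemma 5 to $C$ and the variable $Y$, with the substitution $\sigma[X:=T]$ and the environment $\rho[X:=V]$. It yields $\mathsf{ind}(\mathsf{ax},\delta')\models U_0^*,|B|_{\rho[X:=V]}$, as required.

The case $B=\mu Y.C$ is the same argument for $B^\perp[X^\perp/X]$, which has the same size, with $V^*,U^*$ in place of $U,V$. ∎

*Proof of Theorem 2.* By induction on a finite proof $\xi$ of $\vdash A_1,\dots,A_k$, we have $\xi\models|A_1|_\rho,\dots,|A_k|_\rho$ for every $\rho$. Lemmas 5 and 6 handle the rule $\mathsf{ind}$. But the only member of $M_0$ has no ends, so it is false for any sets. Hence no tame run exists.

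Each step produces at most two multicuts. By König's lemma, an infinite reduction sequence contains a run, so tame sequences are finite. The complete tame sequences given by Propositions 1 and 2 therefore end in cut-free proofs. ∎

**Remark 2.** As in [2], a cut-free proof of $\mathsf G^{\mathsf{ind}}$ still contains its invariants $S$. Theorem 2 thus gives no subformula property for sequents containing $\nu$. It does not settle the question in [15], whose candidate calculus restricts the invariants.

## 6 Conclusion

We have proved cut-elimination for second-order modal logic with least and greatest fixed points, for both non-wellfounded and finitary proofs. One condition on the order of reduction suffices for the classical and the linear systems, and no translation between them is needed.

The closest earlier argument is that of Baelde, Doumane and Saurin [4], to whom we owe the idea of refuting a bad reduction by a Boolean semantics built from it. Their construction concerns fair reductions in propositional multiplicative-additive logic. The game of Definition 8 absorbs copying, erasure, axioms and unfair scheduling. This is what allows arbitrary subsets of $D$ to serve as values of second-order variables.

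Quantifying over all such values follows Girard's method of candidates [13], which Curzi and Leigh adapted to propositional non-wellfounded proofs [9]. Dowek [11] also derives normalisation from the existence of models. For finite classical proofs, strong normalisation with a free choice of side is known from [5, 22], and from [14] with inductive and coinductive types. Those results have no modalities or infinite proofs, but they allow reductions at any depth, whereas our steps act on the lowest cuts. Phase-semantic cut-elimination for finitary intuitionistic linear logic with fixed points is proved in [20].

Our limits need not be regular when the initial proof is. Preserving regularity is a separate problem, treated for the alternation-free modal μ-calculus in [1]. Two further directions are reductions inside the members of a multicut, and the bouncing threads of [3]. The second seems well suited to the model, whose plays already follow formulas across axioms and cuts.

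## A Appendix on Section 3

### A.1 Proof of Proposition 1

Call a member *modal* if it ends with $(\Box)$. In a multicut whose members are not all modal, some members *point* at one of their ends.

- A member ending with a logical rule other than $(\Box)$ points at its principal formula, if that formula is an end.
- A modal member points at its first end that has a non-modal member behind it. Here its $\Diamond$-formulas are listed in a fixed order, followed by its $\Box$-formula.

Every other member is *ready*: a cut, axiom, structural or commutation step applies to it.

If two members point at the same link, a key step applies. To see this, suppose that the link carries a modal formula. Then both members are modal. The one holding the $\Box$-end points at it only if all members on its side of the link are modal. The other member then does not point at this link, a contradiction.

**The strategy.** Each multicut carries a token on one member. If all members are modal, perform the modal step. Otherwise move the token along the pointers, until it reaches a ready member or a member whose neighbour points back. This happens because the tree is finite. Perform the corresponding step, with that member acting.

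In each resulting multicut, put the token on any subproof of a consumed member. After an axiom step, put it on a former neighbour of the axiom. The strategy is never stuck, so rewriting multicuts in order of appearance gives a complete sequence.

**Tameness.** Let $(r_t)$ be a trail. Its pointer changes only finitely often. This is clear for a non-modal member. For a modal member, a part consisting of modal members remains so, and outer occurrences remain outer. Hence the set of its ends with a non-modal member behind them can only shrink.

The occurrence of $r_t$ behind which the token lies changes only when the token visits $r_t$. As $r_t$ is not consumed, the token then leaves along its pointer. So, from some time on, every step is performed behind the same occurrence of $r_t$. The trail is eventually copied only through that occurrence. ∎

### A.2 Proof of Proposition 2

A box has one *main* formula, beginning with $!$ or $\Box$. Its other formulas are *auxiliary* and begin with $?$ or $\Diamond$. A link between two boxes joins a main formula to an auxiliary one.

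**Preservation and tameness.** In a linear structural step, the end $o$ begins with $?$ or $\Diamond$. By induction on the distance from the acting member, every box behind $o$ faces that member through its main formula. The outer occurrences of this part are therefore auxiliary, so the emitted structural rules are linear. Moreover, a member is only ever copied through its main formula, so every run is tame.

If all $n$ members are boxes, the $n-1$ links leave exactly one main formula outer. An emitted rule $(!)$ is therefore linear. The other steps plainly preserve the fragment.

**Existence of a step.** Suppose first that all members are boxes. If the outer main formula begins with $!$, it commutes. Otherwise its box is modal, and its auxiliary formulas begin with $\Diamond$. Its neighbours are then modal, and by induction all members are. The modal step applies.

Now suppose that some member is not a box, and that no cut, axiom or commutation step applies to such a member. Each non-box then has a linked principal formula, at which we let it point. Let a box point at an auxiliary end with a non-box behind it, if there is one. Otherwise let it point at its main formula, which must then be an end.

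There are more members than links, so two members point at the same link. If its formulas do not begin with $!,?,\Box$ or $\Diamond$, both members end with logical rules and a key step applies.

Otherwise, the member pointing at the $!$- or $\Box$-end is a box, and all members on its side are boxes. The other member is thus not a box. It ends with a structural rule or with $(?)$ on that link, so a linear structural step or a key step applies. ∎
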